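# Prescribing energy, cross helicity and magnetic helicity in 3D MHD from arbitrary $L^2$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak solutions in $C_tL^2_x$ of the MHD equations on $\mathbb T^3$ with an arbitrary finite-energy initial datum. We prescribe continuous energy and cross helicity profiles from the initial time on, subject only to a lower bound given by any one weak solution. A weak–strong uniqueness theorem shows that this bound is sharp when that solution is strong. In particular, for positive viscosity and resistivity, every nonconstant $L^2$ datum has infinitely many solutions with continuous, strictly decreasing energy. The same holds for Navier–Stokes. We also show that the magnetic helicity can be any $C^\gamma$ function of time with the correct initial value if $\gamma>2/5$, and that this fails for $\gamma=2/5$.

## 1. Introduction

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure, consider

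$$
\begin{aligned}
&\partial_tv-\nu_1\Delta v+\operatorname{div}(v\otimes v-b\otimes b)+\nabla p=0,\\
&\partial_tb-\nu_2\Delta b+\operatorname{div}(b\otimes v-v\otimes b)=0,\qquad \operatorname{div}v=\operatorname{div}b=0 .
\end{aligned}\tag{1.1}
$$

Here $(v\otimes b)_{ij}=v_ib_j$ and $(\operatorname{div}M)_i=\partial_jM_{ij}$. Unless stated otherwise, $\nu_1,\nu_2\ge0$ are arbitrary, so ideal MHD is included. The size of the torus can be changed by scaling.

Write $U=(v,b)$, and let $L^2_\sigma$ be the space of pairs of divergence-free $L^2$ fields. A *weak solution* is a weakly continuous $L^2_\sigma$-valued function of time that satisfies (1.1) in distributions. The datum is $U_0=(v_0,b_0)$. Its mean $\bar U_0=(\bar v_0,\bar b_0)$ is conserved. The energy, cross helicity and magnetic helicity are

$$
\mathcal E(U)=\|U\|_2^2,\qquad \mathcal C(U)=\langle v,b\rangle,\qquad \mathcal H(b)=\langle Kb,b\rangle,\qquad K=\operatorname{curl}(-\Delta)^{-1},
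$$

where $K$ annihilates constants. Note that $\mathcal E\pm2\mathcal C=\|v\pm b\|_2^2$.

### 1.1. Previous results

Miao and Ye [16] take $U_0\in H^\beta$, $\beta>0$, and smooth functions $e,h$ satisfying, for some $\delta>0$,

$$
\tfrac{\delta}{2}\le e-\mathcal E(U_0)\le\tfrac{3\delta}{4},\qquad \tfrac{\delta}{200}\le h-\mathcal C(U_0)\le\tfrac{\delta}{50}\qquad\text{on }[\tfrac12,T].\tag{1.2}
$$

They construct a solution in $C([0,T];L^2)$ with datum $U_0$ such that $\mathcal E=e$ and $\mathcal C=h$ on $[1,T]$.

The strongest subsequent result we know is due to Cheskidov, Zeng and Zhang [5], following their work [4] on Navier–Stokes. For $\nu_1,\nu_2>0$ they prove:

* Every $L^2$ datum has infinitely many solutions in $C([0,\infty);L^2)$ with distinct energy and cross helicity profiles. These energies need not decrease.
* Data in $H^{1/2}$ have infinitely many solutions with continuous decreasing energy. Smooth energy profiles can be prescribed within a channel produced by the construction. This part relies on a local smooth solution.

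Solutions that do not conserve magnetic helicity were constructed in [1, 9, 15]. We know of no earlier result that prescribes it from a given datum. The Hölder continuous ideal solutions of [10] necessarily conserve it. For Navier–Stokes, the nonunique Leray–Hopf solutions of [11, 12] and the stationary solutions of [19] arise from specially constructed data.

### 1.2. New results

Throughout, *infinitely many solutions* means a sequence of weak solutions that are strongly continuous in $L^2$ on the whole stated time interval and pairwise distinct at every positive time.

**Theorem 1.** Let $V$ be any weak solution on $[0,T)$, $T\le\infty$, with datum $U_0\in L^2_\sigma$. Let $e,h\in C([0,T))$ satisfy $e(0)=\mathcal E(U_0)$ and $h(0)=\mathcal C(U_0)$.

(a) Suppose $e(t)>\limsup_{s\to t}\mathcal E(V(s))$ for $0<t<T$. Then there are infinitely many solutions on $[0,T)$ with datum $U_0$ and $\mathcal E=e$. The same statement holds for the Navier–Stokes equations.

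(b) Suppose $e(t)\pm2h(t)>\limsup_{s\to t}(\mathcal E\pm2\mathcal C)(V(s))$ for both signs and $0<t<T$. Then there are infinitely many solutions on $[0,T)$ with datum $U_0$, $\mathcal E=e$ and $\mathcal C=h$.

**Corollary 2.** Let $\nu=\min(\nu_1,\nu_2)>0$ and $U_0\in L^2_\sigma$. Every $e\in C([0,\infty))$ with $e(0)=\mathcal E(U_0)$ and

$$
e(t)>|\bar U_0|^2+\exp(-2\nu t)\,\|U_0-\bar U_0\|_2^2\qquad(t>0)
$$

is the energy of infinitely many solutions with datum $U_0$. In particular, every nonconstant datum has infinitely many global solutions with strictly decreasing energy, and infinitely many with constant energy. The same holds for Navier–Stokes.

This removes the regularity hypothesis from the theorems on dissipative solutions in [5]. Constant data must be excluded from the last assertion, since they minimize the energy for a given mean.

**Theorem 3.** Let $\nu_1,\nu_2>0$. Let $V$ be a weak solution on $[0,T)$ that is bounded on compact subsets of $(0,T)\times\mathbb T^3$ and satisfies $t^{1/2}\|V(t)\|_\infty\to0$ as $t\to0$. Let $U$ be any weak solution with the same datum. If, for some $\theta\in[0,1)$,

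$$
\mathcal E(U)-\mathcal E(V)\le2\theta\,|\mathcal C(U)-\mathcal C(V)|\qquad\text{on }[0,T),
$$

then $U=V$.

This applies to classical solutions $V$ and to Kato-type solutions with $L^3$ data [13]. For such $V$, an energy profile strictly above $\mathcal E(V)$ for $t>0$ is attained infinitely often. A profile nowhere above it is attained by no solution other than $V$. Moreover, the hypothesis of Theorem 1(b) reads $e-\mathcal E(V)>2|h-\mathcal C(V)|$, and the constant $2$ cannot be lowered.

If the profiles are prescribed only after a positive time, as in [16], only the obvious restriction remains.

**Theorem 4.** Let $U_0\in L^2_\sigma$ and $\tau>0$. Let $e,h\in C([\tau,\infty))$ satisfy $e\pm2h>|\bar v_0\pm\bar b_0|^2$ for both signs. Then there are infinitely many global solutions with datum $U_0$ such that $\mathcal E=e$ and $\mathcal C=h$ on $[\tau,\infty)$.

The non-strict inequalities are necessary, by Jensen's inequality. Condition (1.2) implies $e\pm2h>\|v_0\pm b_0\|_2^2$, so Theorem 4 contains the main theorem of [16].

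**Theorem 5.** (a) Let $U_0\in L^2_\sigma$, $T<\infty$ and $\gamma>2/5$. Let $m\in C^\gamma([0,T])$ satisfy $m(0)=\mathcal H(b_0)$. There is a continuous $\sigma:[0,T]\to[0,\infty)$ with $\sigma(0)=0$ and the following property. If $e,h\in C([0,T])$ satisfy $e(0)=\mathcal E(U_0)$, $h(0)=\mathcal C(U_0)$ and

$$
e(t)-e(0)>2|h(t)-h(0)|+\sigma(t)\qquad(0<t\le T),
$$

then there are infinitely many solutions with datum $U_0$ and $(\mathcal E,\mathcal C,\mathcal H)=(e,h,m)$ on $[0,T]$.

(b) Every weak solution in $C([0,T];L^2_\sigma)$ satisfies

$$
|\mathcal H(b(t))-\mathcal H(b(s))|=o(|t-s|^{2/5})\qquad\text{uniformly as }|t-s|\to0 .
$$

Thus $m(t)=\mathcal H(b_0)+t^{2/5}$ is never attained, and (a) fails for $\gamma=2/5$.

Some lower bound on $e$ in terms of $m$ is unavoidable, since $|\mathcal H|\le\mathcal E$. Our solutions are not claimed to be Leray–Hopf solutions. We also do not claim the $C_tH^\varepsilon$ regularity that [16] obtains for $H^\beta$ data, which is impossible for general $L^2$ data.

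### 1.3. Method

All the existence results follow from an h-principle with no loss in the energy (Theorem 6). Its formulation follows the Euler subsolutions of De Lellis–Székelyhidi [7] and Daneri–Székelyhidi [6]. As in Nash [17], we remove one rank-one matrix at a time.

We use intermittency [3], the shear geometry of [1], a version of the box flows of [16], and a single heat corrector as in [5]. Our boxes move along a long closed geodesic of a two-torus, in the spirit of [2]. This removes every stationary mode from the source of the corrector.

The magnetic helicity is built into the initial subsolution by helical fields that accumulate at one point. It is then preserved exactly at each step.

## 2. Subsolutions

Matrix inequalities are in the sense of quadratic forms, and $|E|$ is the operator norm. Let $\mathbb P$ be the orthogonal projection onto mean-zero divergence-free fields. It acts separately on the two components of a pair. For a field $Q$ with values in the symmetric matrices $\mathrm{Sym}_6$, split into $3\times3$ blocks, set

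$$
\mathcal DQ=\big(\operatorname{div}(Q^{vv}-Q^{bb}),\ \operatorname{div}(Q^{bv}-Q^{vb})\big).
$$

Let $\mathsf N=\operatorname{diag}(\nu_1\mathrm{Id}_3,\nu_2\mathrm{Id}_3)$ and $\mathcal L=\partial_t-\mathsf N\Delta$. Then (1.1) reads $\mathcal LU+\mathbb P\mathcal D(U\otimes U)=0$.

Since $\mathbb P\mathcal D(\rho\,\mathrm{Id})=0$ for every scalar function $\rho$, every symmetric field $E$ satisfies

$$
E^\sharp:=E+|E|\,\mathrm{Id}\ge0,\qquad \mathbb P\mathcal DE^\sharp=\mathbb P\mathcal DE.\tag{2.1}
$$

For $f=(f_1,f_2)$ put $\phi_i=\Delta^{-1}\mathbb Pf_i$. With $(\nabla\phi)_{ij}=\partial_j\phi_i$, define

$$
\mathcal Rf=\begin{pmatrix}\nabla\phi_1+(\nabla\phi_1)^T&(\nabla\phi_2)^T\\ \nabla\phi_2&0\end{pmatrix}.
$$

Then $\mathcal D\mathcal Rf=\mathbb Pf$ and $\int\mathcal Rf=0$. The symbol of $\mathcal R$ is smooth and homogeneous of degree $-1$ away from the origin. Hence $\mathcal R$ is convolution with an $L^1$ kernel and is compact on $L^2$. The operators $\mathcal R\partial_i$ are bounded on $L^p$ for $1<p<\infty$.

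We use two elementary facts on a compact time interval $J$.

**(F1)** If $f_n$ is bounded in $C(J;L^1)$ and each spatial Fourier coefficient tends to zero uniformly on $J$, then $\mathcal Rf_n\to0$ in $C(J;L^1)$. To see this, approximate the kernel in $L^1$ by trigonometric polynomials.

**(F2)** If $U\in C(J;L^2)$, and $u_n$ is bounded in $C(J;L^2)$ and tends to zero in $C(J;L^1)$, then $|U||u_n|\to0$ in $C(J;L^1)$. To see this, approximate $U$ in $C(J;L^2)$ by bounded functions.

Let $I=(0,T)$, $T\le\infty$. A *relaxed solution* is a pair $U\in C(I;L^2_\sigma)$, $S\in C(I;L^1(\mathbb T^3;\mathrm{Sym}_6))$ such that

$$
\mathcal LU+\mathbb P\mathcal D(U\otimes U+S)=0
$$

in distributions. It is a *subsolution* if $S\ge0$. We write

$$
\Gamma[U,S](t)=\int(U\otimes U+S)\,dx,\qquad e_S=\operatorname{tr}\Gamma[U,S],\qquad h_S=\operatorname{tr}\big(\Gamma[U,S]^{vb}\big).
$$

For $x_0\in\mathbb T^3$, call $U=(v,b)$ *$x_0$-regular* if $Kb$ is smooth on $I\times(\mathbb T^3\setminus\{x_0\})$ and $Kb(t)\not\equiv0$ for every $t\in I$.

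**Theorem 6 (h-principle).** Let $(U,S)$ be a subsolution on $I$. Let $G\in C(I;\mathrm{Sym}_6)$ satisfy $G>\Gamma[U,S]$, and let $\delta\in C(I;(0,\infty))$. Then there are infinitely many solutions $\tilde U=(\tilde v,\tilde b)$ on $I$ with

$$
\int\tilde U\otimes\tilde U\,dx=G(t),\qquad\|\tilde U(t)-U(t)\|_1\le\delta(t)\qquad(t\in I).
$$

If $U$ is $x_0$-regular for some $x_0$, they can be chosen with $\mathcal H(\tilde b)=\mathcal H(b)$ on $I$.

We use it in the following form.

**Corollary 7.** Let $(U,S)$ be a subsolution on $I$ with $U(t)\rightharpoonup U_0$ as $t\to0$. Let $e,h\in C(I)$ satisfy $e(0+)=\mathcal E(U_0)$ and $e-e_S>2|h-h_S|$ on $I$. Then there are infinitely many solutions on $[0,T)$ with datum $U_0$ such that $\mathcal E=e$ and $\mathcal C=h$ on $I$. If $U$ is $x_0$-regular, they can be chosen with the same magnetic helicity as $U$.

*Proof.* Apply Theorem 6 with $\delta(t)=t$ and

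$$
G=\Gamma[U,S]+\frac16\begin{pmatrix}(e-e_S)\mathrm{Id}_3&2(h-h_S)\mathrm{Id}_3\\2(h-h_S)\mathrm{Id}_3&(e-e_S)\mathrm{Id}_3\end{pmatrix}.
$$

The added matrix is positive definite, $\operatorname{tr}G=e$ and $\operatorname{tr}G^{vb}=h$. As $t\to0$, we have $\tilde U(t)\to U_0$ in distributions and $\|\tilde U(t)\|_2\to\|U_0\|_2$. Hence $\tilde U(t)\to U_0$ in $L^2$. ∎

## 3. Removing one rank-one stress

**Proposition 8.** Let $(U,S)$ be a relaxed solution, $J\subset I$ a compact interval, and $\zeta=(\xi,\eta)\in\mathbb Q^3\times\mathbb Q^3$. Let $a\in C^\infty(I\times\mathbb T^3)$ be supported in $J\times\mathbb T^3$. For large $n$ there are relaxed solutions $(U_n,S_n)$, equal to $(U,S)$ for $t\notin J$, such that, uniformly in $t$,

$$
\|U_n-U\|_1\to0,\qquad\|S_n-(S-a^2\zeta\otimes\zeta)\|_1\to0,\qquad\Gamma[U_n,S_n]-\Gamma[U,S]\to0 .
$$

If $U$ is $x_0$-regular and $\operatorname{supp}a$ does not meet $I\times\{x_0\}$, then $U_n$ can be chosen $x_0$-regular with $\mathcal H(b_n)=\mathcal H(b)$ on $I$.

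*Proof.* All estimates are uniform in $t$, and implicit constants are independent of $n$. Put $M=\zeta\otimes\zeta$.

**Step 1: the profile.** Choose nonzero, mutually orthogonal $k_1,k_2,k_3\in\mathbb Z^3$ with $k_1\perp\xi$ and $k_1\perp\eta$. For an integer $n\ge2$ set

$$
\ell=n^{12},\qquad\mu=n^{18},\qquad\lambda=n^{20},\qquad\omega=(0,4\ell\mu,\mu),\qquad y_i=n\,k_i\cdot x+\omega_it .
$$

For each $t$, the map $x\mapsto y$ preserves the measure of $\mathbb T^3$. We regard functions of $y$ as functions of $(t,x)$. The mode $\exp(ij\cdot y)$, $j\in\mathbb Z^3$, has temporal frequency $\omega\cdot j$ and spatial frequency

$$
k(j)=n(j_1k_1+j_2k_2+j_3k_3).
$$

Note that $|k(j)-k(j')|\ge n$ for $j\ne j'$.

The Fejér kernel $F_N(s)=\sum_{|r|<N}(1-|r|/N)\exp(irs)$ satisfies $\|F_N\|_p\le N^{1-1/p}$, $\|F_N\|_2\asymp N^{1/2}$ and $\|F_N'\|_2\asymp N^{3/2}$. Define

$$
H(y)=\frac{F_\lambda(y_1)-1}{\|F_\lambda'\|_2}\cdot\frac{F_\ell(y_2)F_\ell(y_3)}{\|F_\ell\|_2^2},\qquad g=\partial_{y_1}H .
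$$

Then $\int H=0$ and $\int g^2=1$. Bernstein's inequality gives

$$
\|\partial_y^\alpha H\|_p\lesssim\lambda^{\alpha_1-1}\ell^{\alpha_2+\alpha_3}(\lambda\ell^2)^{\frac12-\frac1p}.\tag{3.1}
$$

We use this for $p=2$ and for $p=p_0:=88/87$. In the second case the last factor equals $n^{-43/2}$.

Write $g^2=\sum_jc_j\exp(ij\cdot y)$. Here $c_0=1$ and $|c_j|\le1$, and the sum runs over

$$
|j_1|\le2\lambda,\qquad|j_2|,|j_3|\le2\ell.\tag{3.2}
$$

Hence, for every smooth $\phi(t,x)$,

$$
\Big|\int\phi\,(g^2-1)\,dx\Big|\le\sum_{|k|\ge n}|\hat\phi(t,k)|\to0\qquad\text{uniformly on }J.\tag{3.3}
$$

**Step 2: the principal perturbation.** Let $\kappa=k_1/(n|k_1|^2)$, so that $\kappa\cdot\nabla H=g$. Define $W=(W^\xi,W^\eta)$ by

$$
W^\xi=\operatorname{div}\big[aH(\xi\otimes\kappa-\kappa\otimes\xi)\big]=ag\,\xi+H(\kappa\cdot\nabla a)\,\xi-\big(\xi\cdot\nabla(aH)\big)\kappa,
$$

and likewise for $\eta$. The matrix in brackets is antisymmetric, so $W=\mathbb PW$.

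The derivatives $\xi\cdot\nabla$ and $\eta\cdot\nabla$ annihilate $y_1$. Therefore (3.1) gives

$$
\begin{aligned}
\|W-ag\zeta\|_2&\lesssim\ell/\lambda=n^{-8},\\
\|W\|_{p_0}+\|\nabla W\|_{p_0}&\lesssim n\lambda\,n^{-43/2}=n^{-1/2},\\
\|\mathcal R\partial_tW\|_{p_0}\lesssim n^{-1}\|\partial_t(aH)\|_{p_0}&\lesssim n^{-1}\mu\ell^2\lambda^{-1}n^{-43/2}=n^{-1/2}.
\end{aligned}
$$

In particular,

$$
\|\mathcal R\mathcal LW\|_1\lesssim n^{-1/2}.\tag{3.4}
$$

**Step 3: the corrector.** We have $\mathcal D(g^2M)=\sum_jd_j\exp(ij\cdot y)$, where

$$
d_j=ic_j\Big((\xi\cdot k(j))\xi-(\eta\cdot k(j))\eta,\ \ (\xi\cdot k(j))\eta-(\eta\cdot k(j))\xi\Big).
$$

Since $k_1$ is orthogonal to $\xi$ and $\eta$, we have $|d_j|\lesssim n(|j_2|+|j_3|)$. In particular $d_j=0$ when $j_2=j_3=0$.

In the range (3.2), $|\omega\cdot j|=\mu|j_3|$ if $j_2=0$, and $|\omega\cdot j|\ge2\ell\mu|j_2|$ if $j_2\neq0$. So the real field

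$$
Z=-\sum_{(j_2,j_3)\ne0}\big(i\,\omega\cdot j+|k(j)|^2\mathsf N\big)^{-1}d_j\exp(ij\cdot y)
$$

is well defined and satisfies $\mathcal LZ=-\mathcal D(g^2M)$. Its $j$th coefficient is bounded by

$$
\frac{|d_j|}{|\omega\cdot j|}\lesssim\frac{n}{\mu(1+|j_2|)} .
$$

By Plancherel's theorem,

$$
\|Z\|_2^2\lesssim n^2\lambda\ell\mu^{-2}=n^{-2}.\tag{3.5}
$$

**Step 4: the new stress.** Put $w=W+\mathbb P(a^2Z)$. Then $\|w-ag\zeta\|_2\to0$ and $\|w\|_1\to0$. The product rule gives

$$
\mathcal Lw+\mathbb P\mathcal D\big(a^2(g^2-1)M\big)=\mathbb Pf,\tag{3.6}
$$

where

$$
f=\mathcal LW+(g^2-1)\mathcal D(a^2M)+(\partial_ta^2)Z+(\Delta a^2)\mathsf NZ-2\sum_i\partial_i\big((\partial_ia^2)\mathsf NZ\big).
$$

We have $\|\mathcal Rf\|_1\to0$. For the first term of $f$ this is (3.4). For the second it follows from (3.3) and (F1). For the others it follows from (3.5).

Let $z=\mathbb Pz$ be any smooth field, depending on $n$ and vanishing for $t\notin J$, such that $z\to0$ and $\mathcal Lz\to0$ uniformly. Set $u=w+z$, $U_n=U+u$ and

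$$
S_n=S-a^2M+(a^2g^2M-u\otimes u)-U\otimes u-u\otimes U-\mathcal R(f+\mathcal Lz).
$$

Then

$$
U_n\otimes U_n+S_n=U\otimes U+S+a^2(g^2-1)M-\mathcal R(f+\mathcal Lz).
$$

By (3.6), $(U_n,S_n)$ is a relaxed solution. By (3.3), $\Gamma[U_n,S_n]-\Gamma[U,S]\to0$.

Since $\|ag\|_2\lesssim1$ and $\|u-ag\zeta\|_2\to0$, we have $\|a^2g^2M-u\otimes u\|_1\to0$. By (F2), $\|U\otimes u\|_1\to0$. Taking $z=0$ proves the first assertion.

**Step 5: $w$ barely changes the magnetic helicity.** Now assume the additional hypotheses, and let $A=Kb$. The magnetic component of $w$ has the form

$$
w^b=\mathbb P\sum_{j\ne0}w_j(t,x)\exp(ij\cdot y),
$$

with $j$ in the range (3.2). Each $w_j$ is a linear combination of $a,\partial_1a,\partial_2a,\partial_3a,a^2$ with constant vector coefficients.

By (3.1), (3.5) and Plancherel's theorem, these coefficients are bounded by numbers $s_j$ with $\sum s_j^2\lesssim1$. Thus, for every $L$,

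$$
|\hat w_j(t,k)|+|\partial_t\hat w_j(t,k)|\le C_L\,s_j(1+|k|)^{-L}.\tag{3.7}
$$

Both the number of indices $j$ and the frequencies $|\omega\cdot j|$ are bounded by a fixed power of $n$.

Let $\Phi(t)=\mathbb P\Phi(t)\in L^2$ be a fixed field that is smooth in $(t,x)$ near $\operatorname{supp}a$. Then

$$
\langle\Phi,w^b\rangle=\sum_{j\ne0}\exp(i\omega\cdot j\,t)\int\Phi\cdot w_j\,\exp(ik(j)\cdot x)\,dx .
$$

Since $|k(j)|\ge n$, each integral and its time derivative are $O(n^{-L})$ for every $L$. So $\langle\Phi,w^b\rangle$ is smooth in $t$, and

$$
\langle\Phi,w^b\rangle\to0\quad\text{in }C^1(J).\tag{3.8}
$$

Next, since $K=\mathbb PK\mathbb P$,

$$
\mathcal H(w^b)=\sum_{j,j'}\exp(i\omega\cdot(j-j')t)\,h_{jj'}(t),\qquad h_{jj'}=\sum_k\hat K(k)\,\hat w_j(k-k(j))\cdot\overline{\hat w_{j'}(k-k(j'))}.
$$

If $j\ne j'$, then (3.7) and $|k(j)-k(j')|\ge n$ give $\|h_{jj'}\|_{C^1}=O(n^{-L})$ for every $L$.

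If $j=j'$, there is no oscillating factor. We have

$$
|\hat K(k)|\lesssim(1+|k|)^{-1}\le n^{-1}(1+|k-k(j)|),
$$

so $\|h_{jj}\|_{C^1}\lesssim s_j^2/n$. Summing over $j$ and $j'$ gives

$$
\mathcal H(w^b)\to0\quad\text{in }C^1(J).\tag{3.9}
$$

**Step 6: exact correction.** By compactness of $J$, there is $0\le\vartheta\in C_c^\infty(\mathbb T^3\setminus\{x_0\})$ with $\int\vartheta|A(t)|^2>0$ on $J$. The field $Y=\mathbb P(\vartheta A)$ is smooth on $I\times\mathbb T^3$. Since $K$ is self-adjoint,

$$
\mathcal H(b+w^b+\beta Y)-\mathcal H(b)=r_n+2\beta\,m_n+\beta^2\mathcal H(Y),\tag{3.10}
$$

where

$$
r_n=2\langle A,w^b\rangle+\mathcal H(w^b),\qquad m_n=\int\vartheta|A|^2+\langle KY,w^b\rangle .
$$

These functions are smooth, and $r_n$ is supported in $J$. By (3.8) and (3.9), $r_n\to0$ and $m_n\to\int\vartheta|A|^2$ in $C^1(J)$. For large $n$ define

$$
\beta_n=\frac{-r_n}{m_n+\sqrt{m_n^2-r_n\mathcal H(Y)}}\quad\text{on }J,\qquad\beta_n=0\quad\text{elsewhere}.
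$$

This function is smooth, tends to zero in $C^1$, and makes (3.10) vanish.

Take $z=(0,\beta_nY)$ in Step 4. Then $\mathcal H(b_n)=\mathcal H(b)$. Finally, $b_n-b$ is smooth, and $\langle Kb_n,Y\rangle=m_n+\beta_n\mathcal H(Y)>0$ on $J$ for large $n$. So $U_n$ is $x_0$-regular. ∎

## 4. Proof of the h-principle

**Lemma 9.** Let $(U,S)$, $G$ and $\delta$ be as in Theorem 6. Let $J\subset I$ be a compact interval and $\varepsilon>0$. There is a subsolution $(U',S')$ such that

$$
\Gamma[U',S']<G,\qquad\|U'-U\|_1\le\delta,\qquad|\langle U,U'-U\rangle|\le\varepsilon\qquad\text{on }I,
$$

and $\operatorname{tr}G-\|U'\|_2^2\le\varepsilon$ on $J$. If $U$ is $x_0$-regular, then so is $U'$, and $\mathcal H(b')=\mathcal H(b)$.

*Proof.* If no regularity is assumed, fix $x_0$ arbitrarily.

Adding a matrix independent of $x$ to $S$ does not affect the equation. Add $(1-\theta)(G-\Gamma[U,S])$ with a small $\theta>0$. We may then assume that $\operatorname{tr}(G-\Gamma[U,S])\le\varepsilon/2$ on $J$, while still $\Gamma[U,S]<G$ on $I$.

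Choose a compact interval $J'\subset I$ and a continuous $\chi:I\to[0,1]$ that equals $1$ on $J$ and is supported in the interior of $J'$. Let $\varepsilon'>0$. We claim there are finitely many $\zeta_i\in\mathbb Q^6$ and smooth $a_i$, supported in $J'\times(\mathbb T^3\setminus\{x_0\})$, with

$$
\sup_t\Big\|\chi S-\sum_ia_i^2\,\zeta_i\otimes\zeta_i\Big\|_1\le\varepsilon'.
$$

Indeed, make the following approximations in turn.

1. Approximate $\chi S$ by $\sum_l\theta_l(t)^2(\chi S)(t_l)$. Here the $\theta_l$ are smooth, have short supports in $J'$ containing $t_l$, and satisfy $\sum\theta_l^2\le1$ with equality on $\operatorname{supp}\chi$.
2. Approximate each $(\chi S)(t_l)$ in $L^1$ by a simple function with positive semidefinite values.
3. Write each value as a sum of matrices $\zeta\otimes\zeta$, and approximate each $\zeta$ by a rational vector.
4. Approximate each indicator function in $L^1$ by the square of a function in $C_c^\infty(\mathbb T^3\setminus\{x_0\})$.

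Apply Proposition 8 successively to the pairs $(a_i,\zeta_i)$. We obtain a relaxed solution $(U',(1-\chi)S+E)$ with $U'=U$ and $E=0$ outside $J'$, and

$$
\|U'-U\|_1\le\varepsilon',\qquad\|E\|_1\le2\varepsilon',\qquad\big|\Gamma[U',(1-\chi)S+E]-\Gamma[U,S]\big|\le\varepsilon'.
$$

In the $x_0$-regular case, regularity and magnetic helicity are preserved.

Set $S'=(1-\chi)S+E^\sharp$. By (2.1), $(U',S')$ is a subsolution. The difference $\Gamma[U',S']-\Gamma[U,S]$ has norm at most $3\varepsilon'$ and vanishes outside $J'$. So for small $\varepsilon'$ we have $\Gamma[U',S']<G$ and $\|U'-U\|_1\le\delta$ on $I$.

On $J$ we have $S'=E^\sharp$, and hence

$$
\operatorname{tr}G-\|U'\|_2^2=\operatorname{tr}(G-\Gamma[U',S'])+\int\operatorname{tr}S'\le\varepsilon/2+42\varepsilon'.
$$

This is at most $\varepsilon$ for small $\varepsilon'$. Finally, $\|U'\|_2^2\le\operatorname{tr}G$ independently of $\varepsilon'$. So (F2) on $J'$ gives $|\langle U,U'-U\rangle|\le\varepsilon$ for small $\varepsilon'$. ∎

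*Proof of Theorem 6.* Exhaust $I$ by increasing compact intervals $J_q$. Put $(U^0,S^0)=(U,S)$. For $q\ge1$, obtain $(U^q,S^q)$ from $(U^{q-1},S^{q-1})$ by Lemma 9 with $J_q$, $4^{-q}$ and $2^{-q}\delta$. On $J_q$,

$$
\|U^{q+1}-U^q\|_2^2=\|U^{q+1}\|_2^2-\|U^q\|_2^2-2\langle U^q,U^{q+1}-U^q\rangle\le2\cdot4^{-q},
$$

because $\|U^{q+1}\|_2^2\le\operatorname{tr}G$. Hence $U^q$ converges in $L^2$, locally uniformly in time, to some $\tilde U\in C(I;L^2_\sigma)$ with $\|\tilde U-U\|_1\le\delta$.

We also have

$$
0\le\int S^q\le G-\int U^q\otimes U^q,
$$

and the trace of the right side is at most $4^{-q}$ on $J_q$. Since $S^q\ge0$, it follows that $S^q\to0$ in $L^1$, locally uniformly in time. Therefore $\tilde U$ is a weak solution with $\int\tilde U\otimes\tilde U=G$. The assertion on $\mathcal H$ follows from its continuity on $L^2$.

It remains to produce infinitely many solutions. Since $\|\tilde U\|_2^2=\operatorname{tr}G>\|U\|_2^2$, the continuous function $\|\tilde U(t)-U(t)\|_1$ is positive on $I$. Repeat the construction with $\delta$ replaced by half of this function, and continue inductively. At every $t\in I$, the resulting solutions have strictly decreasing $L^1$ distances from $U(t)$. They are therefore pairwise distinct at every time in $I$. ∎

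**The Navier–Stokes case.** The same proof gives the first assertion of Theorem 6 for Navier–Stokes. Take $U=v$, stresses in $\mathrm{Sym}_3$, $\mathcal D=\operatorname{div}$, and the upper left block of $\mathcal R$. Identity (2.1) still holds because $\mathbb P\nabla=0$. In Proposition 8 take $\zeta=\xi$, and omit the magnetic components and Steps 5 and 6. Corollary 7 then holds for the energy alone, under the hypothesis $e>e_S$, with $G=\Gamma[U,S]+\frac13(e-e_S)\mathrm{Id}_3$.

## 5. Energy and cross helicity from the initial time

*Proof of Theorem 1.* We prove (b). Put $q_\pm(t)=(\mathcal E\pm2\mathcal C)(V(t))$. The function $t\mapsto\limsup_{s\to t}q_\pm(s)$ is upper semicontinuous. It dominates $q_\pm$, by weak lower semicontinuity of the norm. So there is a continuous $d:I\to(0,\infty)$ with

$$
q_\pm\le e\pm2h-3d\qquad\text{on }I.
$$

Let $(\theta_l)_{l\ge1}$ be a smooth, locally finite partition of unity on $I$ with compact supports $J_l$. Near $J_l$, mollify in time with a nonnegative kernel $\rho_l$ supported in $[-\varepsilon_l,\varepsilon_l]$:

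$$
V_l=V*\rho_l,\qquad Q_l=(V\otimes V)*\rho_l .
$$

Since $V$ is weakly continuous and $\mathcal R$ is compact, $\mathcal RV$ is continuous in $L^2$. We can therefore choose $\varepsilon_l\le\frac12\min J_l$ so small that, on $J_l$,

$$
q_\pm*\rho_l\le e\pm2h-2d,\qquad6\,|\theta_l'|\,\|\mathcal R(V_l-V)\|_1\le2^{-l}d .
$$

Set $U=\sum\theta_lV_l$ and $Q=\sum\theta_lQ_l$. At time $t$, the pair $(U,Q)$ is an average of $(V,V\otimes V)(s)$ over $s\in[t/2,3t/2]$ against a probability measure. Hence $Q\ge U\otimes U$ by Jensen's inequality, and $U(t)\rightharpoonup U_0$ as $t\to0$. Since $\sum\theta_l'=0$,

$$
\mathcal LU+\mathbb P\mathcal DQ=f:=\sum_l\theta_l'(V_l-V),\qquad f=\mathbb Pf .
$$

Thus $S=Q-U\otimes U+(-\mathcal Rf)^\sharp$ makes $(U,S)$ a subsolution, with $\Gamma[U,S]=\int Q+\|\mathcal Rf\|_1\mathrm{Id}$. Consequently

$$
e_S\pm2h_S=\sum_l\theta_l\,(q_\pm*\rho_l)+6\|\mathcal Rf\|_1\le e\pm2h-d,
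$$

and Corollary 7 applies.

For (a), the same construction with $\mathcal E(V)$ in place of $q_\pm$ gives $e_S<e$. Apply Corollary 7 with $h=h_S$, or its Navier–Stokes version. ∎

*Proof of Corollary 2.* By the energy identity and Poincaré's inequality, the Fourier–Galerkin approximations $V_N$ satisfy

$$
\|V_N(t)-\bar U_0\|_2^2\le\exp(-2\nu t)\|U_0-\bar U_0\|_2^2 .
$$

By the classical Leray–Hopf construction (see [18] for MHD), a subsequence converges weakly in $L^2$ at every time to a global weak solution $V$. So $V$ obeys the same bound, and Theorem 1(a) applies.

For nonconstant $U_0$, take $e(t)=|\bar U_0|^2+\exp(-ct)\|U_0-\bar U_0\|_2^2$ with $c=\nu$ or $c=0$. ∎

*Proof of Theorem 3.* Let $w=U-V$. Expanding the quadratic forms gives

$$
\mathcal E(U)-\mathcal E(V)\ge\|w\|_2^2-2\|V\|_\infty\|w\|_1,\qquad2|\mathcal C(U)-\mathcal C(V)|\le\|w\|_2^2+2\|V\|_\infty\|w\|_1 .
$$

The hypothesis therefore implies $(1-\theta)\|w\|_2^2\le4\|V\|_\infty\|w\|_1$. Hence

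$$
\|U\otimes U-V\otimes V\|_1\le C_\theta\|V\|_\infty\|w\|_1 .
$$

On $\mathbb R^3$, the kernel of $\exp(t\Delta)\mathbb P\operatorname{div}$ is $O((\sqrt t+|x|)^{-4})$; see [14, Ch. 11]. Periodizing gives

$$
\|\exp(t\mathsf N\Delta)\mathbb P\mathcal DQ\|_1\le Ct^{-1/2}\|Q\|_1 .
$$

Weak solutions satisfy Duhamel's formula, as one checks for each Fourier mode. Therefore

$$
\|w(t)\|_1\le C\int_0^t\frac{\|V(s)\|_\infty\|w(s)\|_1}{(t-s)^{1/2}}\,ds\le C\pi\sup_{0<s\le t}\big(s^{1/2}\|V(s)\|_\infty\big)\,\sup_{s\le t}\|w(s)\|_1 .
$$

So $w=0$ near $t=0$.

Let $t_*$ be the supremum of the times up to which $w$ vanishes. If $t_*<T$, then $w(t_*)=0$ by weak continuity, and $V$ is bounded near $t_*$. Restarting the argument at $t_*$ gives a contradiction. ∎

## 6. An explicit starting point, and the proof of Theorem 4

The next lemma uses a time-dependent regularization to make the stress vanish at $t=0$, as in [4]. Our regularized equation is linear.

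**Lemma 10.** For every $U_0\in L^2_\sigma$ and $T<\infty$ there are $U^\circ=(v^\circ,b^\circ)\in C([0,T];L^2_\sigma)$, smooth for $t>0$, and $Q^\circ\in C([0,T];L^1(\mathbb T^3;\mathrm{Sym}_6))$ such that

$$
\mathcal LU^\circ+\mathbb P\mathcal DQ^\circ=0,\qquad U^\circ(0)=U_0,\qquad Q^\circ(0)=U_0\otimes U_0,\qquad\mathcal H(b^\circ)\in C^{1/2}([0,T]).
$$

*Proof.* Let $B(t)=\exp(t^{1/4}\Delta)(U_0\otimes U_0)$, which belongs to $C([0,T];L^1)$. For bounded $s$ we have $\|\exp(s\Delta)\|_{L^1\to H^2}\lesssim s^{-7/4}$. Hence $\|\mathcal DB(t)\|_{H^1}\lesssim t^{-1/2}$.

Let $U^\circ$ solve

$$
\partial_tU^\circ-(\mathsf N+t^3)\Delta U^\circ=-\mathbb P\mathcal DB,\qquad U^\circ(0)=U_0 .
$$

The propagator from time $s$ to time $t$ is $\exp\big(((t-s)\mathsf N+(t^4-s^4)/4)\Delta\big)$. Duhamel's formula shows that $U^\circ$ is continuous in $L^2$ and smooth for $t>0$, and that

$$
\|\nabla v^\circ\|_2\lesssim(\nu_1t+t^4)^{-1/2},\qquad\|\nabla b^\circ\|_2\lesssim(\nu_2t+t^4)^{-1/2}.
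$$

Put $Q^\circ=B-t^3\mathcal R\Delta U^\circ$. The second term is $O(t)$ in $L^2$, so $Q^\circ$ has the stated properties. Finally,

$$
\frac d{dt}\mathcal H(b^\circ)=-2(\nu_2+t^3)\langle b^\circ,\operatorname{curl}b^\circ\rangle-2\langle Kb^\circ,(\mathcal DB)^b\rangle=O(t^{-1/2}),
$$

which gives $\mathcal H(b^\circ)\in C^{1/2}$. ∎

*Proof of Theorem 4.* Apply Lemma 10 on $[0,\tau]$. Let $\chi$ be smooth, equal to $1$ near $t=0$ and to $0$ for $t\ge\tau/2$. Set

$$
U=\bar U_0+\chi\,(U^\circ-\bar U_0),\qquad Q=\chi Q^\circ+(1-\chi)\,\bar U_0\otimes\bar U_0-\chi'\,\mathcal RU^\circ .
$$

Since $\mathbb PU^\circ=U^\circ-\bar U_0$, we have $\mathcal LU+\mathbb P\mathcal DQ=0$. Thus $S=(Q-U\otimes U)^\sharp$ gives a subsolution on $(0,\infty)$. It satisfies $e_S(0+)=\mathcal E(U_0)$, and $e_S\pm2h_S=|\bar v_0\pm\bar b_0|^2$ for $t\ge\tau$.

Extend $e$ and $h$ continuously to $[0,\tau]$ so that $e-e_S$ and $h-h_S$ are linear there and vanish at $t=0$. Then $e-e_S>2|h-h_S|$ for all $t>0$, and Corollary 7 applies. ∎

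## 7. Magnetic helicity

### Proof of Theorem 5(a)

Decreasing $\gamma$ if necessary, write $\gamma=\frac25+3\varepsilon$ with $0<\varepsilon\le\frac1{100}$. Put $T'=T+1$ and extend $m$ by a constant to $[0,T']$. Take $(U^\circ,Q^\circ)$ from Lemma 10 on $[0,T']$.

We construct an $x_0$-regular subsolution whose magnetic helicity is exactly $m$. Implicit constants below are independent of $j$ and $t$.

**Step 1: helical fields.** For $\Phi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ put $\mathfrak h(\Phi)=\int_{\mathbb R^3}\Phi\cdot\operatorname{curl}\Phi$. Take a nonzero divergence-free $\Phi_0$ supported in $\{1<|x|<2,\ x_1>0\}$. Then

$$
\mathfrak h(\Phi_0+\operatorname{curl}\Phi_0)-\mathfrak h(\Phi_0-\operatorname{curl}\Phi_0)=4\int|\operatorname{curl}\Phi_0|^2>0 .
$$

So some divergence-free $\Phi$ supported in that set has $\mathfrak h(\Phi)\ne0$.

The field $\check\Phi(x)=\Phi(-x)$ has support disjoint from that of $\Phi$, and $\mathfrak h(\check\Phi)=-\mathfrak h(\Phi)$. For a suitable constant $c$, the fields $X=\Phi+\check\Phi$ and $Y=c(\Phi-\check\Phi)$ therefore satisfy

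$$
\mathfrak h(X)=\mathfrak h(Y)=0,\qquad\int_{\mathbb R^3}X\cdot\operatorname{curl}Y=(2\pi)^3 .
$$

For $j\ge1$ let $N_j=4^j$ and $\tau_j=N_j^{-5/2}$. Given $x_0\in\mathbb T^3$, define on the torus

$$
X_j(x)=N_j^{1/2}X(N_j(x-x_0)),\qquad Y_j(x)=N_j^{1/2}Y(N_j(x-x_0)).
$$

These fields are divergence-free and have mean zero. Different indices $j$ give disjoint supports, and

$$
\langle X_j,\operatorname{curl}X_j\rangle=\langle Y_j,\operatorname{curl}Y_j\rangle=0,\qquad\langle X_j,\operatorname{curl}Y_j\rangle=N_j^{-1},\tag{7.1}
$$

$$
\|\nabla^rX_j\|_p+\|\nabla^rY_j\|_p\lesssim N_j^{r+\frac12-\frac3p}.\tag{7.2}
$$

In particular $\|X_j\|_1+\|Y_j\|_1\lesssim\tau_j$.

**Step 2: choice of $x_0$.** Put

$$
p_j(t)=N_j\langle b^\circ(t),X_j\rangle,\qquad q_j(t)=N_j\langle b^\circ(t),Y_j\rangle .
$$

Test the equation for $U^\circ$ against $(0,X_j)$ and $(0,Y_j)$, and use (7.2). Uniformly in $x_0$,

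$$
|p_j|+|q_j|\lesssim1,\qquad|p_j'|+|q_j'|\lesssim N_j^2\|b^\circ\|_2+N_j^{5/2}\|Q^\circ\|_1\lesssim\tau_j^{-1}.\tag{7.3}
$$

So $|p_j|\ge\frac12\max_t|p_j|$ on a time interval of length $\gtrsim\tau_j\max_t|p_j|$. This gives

$$
\max_t|p_j|^3\lesssim\tau_j^{-1}\int_0^{T'}|p_j|^2\,dt .
$$

As a function of $x_0$, $p_j(t)$ is a convolution. Young's inequality gives

$$
\int|p_j(t)|^2\,dx_0\lesssim N_j^2\tau_j^2=\tau_j^{6/5}.
$$

Hence $\int\max_t|p_j|^3\,dx_0\lesssim\tau_j^{1/5}$, and the same holds for $q_j$. The sum

$$
\sum_j\tau_j^{-3/20}\big(\max_t|p_j|^3+\max_t|q_j|^3\big)
$$

is therefore integrable in $x_0$. Fix a point $x_0$ at which it is finite. Then, for some $M\ge1$,

$$
|p_j(t)|+|q_j(t)|\le M\tau_j^{1/20}\qquad\text{for all }j\text{ and }t.\tag{7.4}
$$

**Step 3: the amplitudes.** Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Set

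$$
\alpha_j(t)=2M\tau_j^\varepsilon\chi(t/\tau_j).
$$

By (7.4),

$$
\alpha_j+q_j\ge M\tau_j^\varepsilon\qquad\text{for }t\ge\tau_j.\tag{7.5}
$$

Define

$$
F=m-\mathcal H(b^\circ)-2\sum_jN_j^{-1}\alpha_jp_j .
$$

By (7.3) and (7.4), the $j$th summand is $O(\tau_j^{2/5+\varepsilon+1/20})$ and its derivative is $O(\tau_j^{2/5+\varepsilon-1})$. By interpolation, its $C^\gamma$ norm is $O(\tau_j^{(1-\gamma)/20-2\varepsilon})$. This exponent is positive, because $\gamma\le0.43$ and $\varepsilon\le0.01$. Hence $F\in C^\gamma([0,T'])$, and $F(0)=0$.

Extend $F$ by zero to $t<0$. Take $\rho\in C_c^\infty((2,3))$ with integral $1$, and put

$$
F_0=0,\qquad F_j(t)=\int F(t-\tau_js)\rho(s)\,ds,\qquad f_j=F_j-F_{j-1}\qquad(j\ge1).
$$

The functions $f_j$ are smooth and vanish for $t\le2\tau_j$. They satisfy

$$
\sum_jf_j=F,\qquad|f_j|+\tau_j|f_j'|\lesssim\tau_j^\gamma .
$$

Define

$$
\beta_j=\frac{N_jf_j}{2(\alpha_j+q_j)}\quad\text{for }t\ge\tau_j,\qquad\beta_j=0\quad\text{for }t<\tau_j .
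$$

These functions are smooth. By (7.3) and (7.5), $|\beta_j|\lesssim\tau_j^{2\varepsilon}$ and $|\beta_j'|\lesssim\tau_j^{\varepsilon-1}$. Altogether,

$$
|\alpha_j|+|\beta_j|+\tau_j(|\alpha_j'|+|\beta_j'|)\lesssim\tau_j^\varepsilon.\tag{7.6}
$$

**Step 4: the subsolution.** Let

$$
D=\sum_j(\alpha_jX_j+\beta_jY_j),\qquad\Lambda=\partial_tD-\nu_2\Delta D .
$$

By (7.2) and (7.6), the series for $D$ converges in $C([0,T'];H^1)$, and the series for $\Lambda$ converges in $C([0,T'];L^1)$. Both vanish at $t=0$.

Set $b=b^\circ+\operatorname{curl}D$ and $U=(v^\circ,b)$. Then $Kb=Kb^\circ+D$. By (7.1),

$$
\mathcal H(b)=\mathcal H(b^\circ)+2\sum_jN_j^{-1}\big(\alpha_jp_j+\beta_j(q_j+\alpha_j)\big)=\mathcal H(b^\circ)+2\sum_jN_j^{-1}\alpha_jp_j+F=m .
$$

The series for $D$ is locally finite away from $x_0$, so $Kb$ is smooth there for $t>0$. For $t>0$ and large $j$ we have $N_j\langle b(t),Y_j\rangle=q_j+\alpha_j>0$. So $b(t)$ is not constant, and $Kb(t)\not\equiv0$. Thus $U$ is $x_0$-regular.

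Let $E$ be the symmetric field with $E^{vv}=E^{bb}=0$ and $E^{bv}_{ik}=\frac12\epsilon_{ikl}\Lambda_l$, where $\epsilon_{ikl}$ is the Levi-Civita symbol. Then $\mathcal DE=(0,\operatorname{curl}\Lambda)$. Hence $\mathcal LU+\mathbb P\mathcal D(Q^\circ-E)=0$, and

$$
S=(Q^\circ-E-U\otimes U)^\sharp
$$

makes $(U,S)$ a subsolution on $(0,T')$. It is continuous up to $t=0$, with $U(0)=U_0$ and $S(0)=0$.

Define

$$
\sigma=|e_S-\mathcal E(U_0)|+2|h_S-\mathcal C(U_0)|.
$$

This function is continuous and vanishes at $0$. The hypothesis on $e$ and $h$ implies $e-e_S>2|h-h_S|$ on $(0,T]$. Extend $e$ and $h$ so that $e-e_S$ and $h-h_S$ are constant on $[T,T')$. Corollary 7 completes the proof. ∎

### Proof of Theorem 5(b)

Hölder bounds in time for the hydrodynamic helicity, under different hypotheses, appear in [8]. Here we use a frequency splitting.

The potential $A=Kb$ satisfies

$$
\partial_tA=\mathbb P(v\times b)+\nu_2\Delta A .
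$$

Let $\Pi_N$, $N\ge1$, be the Fourier projection onto $|k|\le N$. Since $v\times b$ is bounded in $L^1$ and $b$ is bounded in $L^2$, we have $\|\Pi_N\partial_tA\|_2\le CN^{3/2}$.

The set $b([0,T])$ is compact in $L^2$. Hence $\|(1-\Pi_N)A\|_2\le\epsilon(N)/N$ uniformly in time, where $\epsilon(N)\to0$ as $N\to\infty$. Therefore

$$
|\mathcal H(b(t))-\mathcal H(b(s))|=|\langle A(t)-A(s),\,b(t)+b(s)\rangle|\le C\big(|t-s|N^{3/2}+\epsilon(N)/N\big).
$$

Fix $\delta>0$ and choose $N=\delta|t-s|^{-2/5}$. This gives

$$
\limsup_{|t-s|\to0}\frac{|\mathcal H(b(t))-\mathcal H(b(s))|}{|t-s|^{2/5}}\le C\delta^{3/2}.
$$

Letting $\delta\to0$ proves the claim. ∎
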